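\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,booktabs}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Representation Independent Updating of Ambiguous Beliefs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper classifies all updating rules for sets of priors whose conclusions do not depend on how finely the states are described. This single axiom forces a rule to sort the priors by the likelihood of the observed event, to condition them with a possibly pessimistic distortion, and to aggregate across likelihoods by a maxmin criterion. If a fair coin must also remain fair, the distortions disappear. The remaining rules apply Bayes' rule to a subset of the priors, and they correspond one-to-one to families of closed convex sets of distributions over likelihoods that are closed under mean-preserving spreads. Among them, relative maximum likelihood updating is the only rule that respects mixtures of beliefs and keeps the maximum likelihood posteriors. No representation independent rule avoids dilation. The classification extends to variational and to general uncertainty averse preferences.
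\end{abstract}

\section{Introduction}

A decision-maker (DM) whose belief is a set of priors has many ways to respond to an observed event. Under \textbf{full Bayesian (FB)} updating she conditions every prior (Pires, 2002). Under \textbf{maximum likelihood (ML)} updating she conditions only the priors that predicted the event best (Gilboa and Schmeidler, 1993). She may instead keep the priors that pass a likelihood-ratio test (Epstein and Schneider, 2007; Kovach, 2024). Under \textbf{relative maximum likelihood (RML)} updating she first contracts her set towards its maximum likelihood face (Cheng, 2022).

Each of these rules has been axiomatized, but the axiomatizations say little about the rules that have not yet been proposed. Why should updating consist of applying Bayes' rule to some of the priors? Why should likelihood decide which ones? Could a different rule escape the familiar anomalies, such as information that lowers the value of a bet whatever it reveals?

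I answer these questions by classifying every rule that satisfies \textbf{representation independence}: if one description of a problem merely contains more detail than another, then the updated beliefs agree on the events that both descriptions can express. All four rules above have this property. For a single prior updated to a single posterior, it characterizes Bayes' rule (van Fraassen, 1987). Grove and Halpern (1998) showed that for sets of priors it admits many rules, and called for a closer study of them. To my knowledge they have not been classified.

Let $C$ be the set of priors and $E$ the observed event. The likelihood $p(E)$ ranges over an interval $[a,b]$ as $p$ ranges over $C$. The main result, Theorem \ref{main}, states that a rule is representation independent if and only if the conditional value of every act $f$ is
\[
\min_{\mu\in M_{a,b}}\int\Big[\min_{p\in C:\ p(E)=t}R_w\big(f,p(\cdot|E)\big)\Big]\,d\mu(t,w).
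\]
Here $R_w$ is the rank-dependent expectation with a convex probability distortion $w$, and $M_{a,b}$ is a set of probabilities that depends on nothing but $a$ and $b$. No form of dynamic consistency is assumed. Neither is continuity or monotonicity in $C$, nor any link between the posteriors and Bayes' rule.

A second axiom, that a fair coin remains fair, removes the distortions. Theorem \ref{bayes} then shows that the DM must apply Bayes' rule to a subset of $C$, and it parametrizes all the possibilities uniquely. Thus the two-step procedure with which Cheng (2022) begins, discarding by likelihood and then conditioning, follows from these two axioms. Theorem \ref{single} gives the exact behavioral content of this class for one DM and one event. Theorem \ref{rml} identifies the place of RML within it.

The argument is not tied to maxmin preferences. Theorem \ref{general} gives the corresponding classification for variational preferences and for uncertainty averse preferences.

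Section \ref{pre} introduces the setting and the two axioms. Section \ref{class} contains the classification. Section \ref{signals} draws its consequences for dilation and sure loss. Section \ref{beyond} treats general preferences. Section \ref{lit} discusses earlier work, and Section \ref{end} concludes. Proofs not given in the text are in Appendix \ref{proofs}.

\section{Preliminaries}\label{pre}
\subsection{Set up}

State spaces are finite and may have any size. Acts are measured in utility, so an act on $\Omega$ is a vector $f\in\R^\Omega$. Real numbers also denote constant acts, and $f_Ey$ is the act equal to $f$ on $E$ and to $y$ elsewhere.

A \emph{problem} is a triple $P=(\Omega,C,E)$. The set of priors $C\subseteq\Delta(\Omega)$ is nonempty, closed and convex. The event $E\subsetneq\Omega$ satisfies $p(E)>0$ for all $p\in C$. Ex ante, the DM has the maxmin expected utility (MEU) $U(f)=\min_{p\in C}p\cdot f$ of Gilboa and Schmeidler (1989). Write
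\[
a=\min_{p\in C}p(E),\qquad b=\max_{p\in C}p(E),
\]
and let $C_*(E)$ and $C^*(E)$ be the sets of priors attaining $a$ and $b$, respectively.

\begin{definition}
An \textbf{updating rule} assigns to every problem $P=(\Omega,C,E)$ a nonempty closed convex set of posteriors $C_E\subseteq\Delta(E)$. The conditional value of $f$ is $V_P(f)=\min_{q\in C_E}q\cdot f$.
\end{definition}

The conditional value depends only on the restriction of $f$ to $E$, so I regard $V_P$ as a functional on $\R^E$.

\subsection{Two Basic Axioms}

Let $\pi:\Omega'\to\Omega$ be onto, and write $\pi p$ for the image of a measure $p$. The problem $(\Omega,C,E)$ is a \emph{coarsening} of $(\Omega',C',E')$ under $\pi$ if $C=\pi C'$ and $E'=\pi^{-1}(E)$. The two problems describe the same observation, and $C$ is the marginal of $C'$.

\medskip
\noindent\textbf{Axiom RI} (\textbf{R}epresentation \textbf{I}ndependence).

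If $P$ is a coarsening of $P'$ under $\pi$, then $V_{P'}(f\circ\pi)=V_P(f)$ for all $f$. Equivalently, $\pi C'_{E'}=C_E$.

\medskip
Under RI, adding a variable that affects neither the payoff nor the observation leaves the conditional value of an act unchanged. Applied work relies on this whenever it models only payoff states and signals.

\medskip
\noindent\textbf{Axiom FC} (\textbf{F}air \textbf{C}oin).

If $\Omega=\{H,T,*\}$, $E=\{H,T\}$, and $p(H)=p(T)$ for every prior $p$, then $V_P(f)=\frac12f(H)+\frac12f(T)$ for all $f$.

\medskip
FC covers only the case in which all priors agree that the remaining uncertainty is a fair coin. The likelihood of $E$ itself may be ambiguous.

\section{Representation Independent Updating}\label{class}
\subsection{Representations}

Let $W$ be the set of continuous convex functions $w$ on $[0,1]$ with $0\le w(x)\le x$. Call them \emph{distortions}. For $f\in\R^E$ and $q\in\Delta(E)$, define
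\[
R_w(f,q)=\min_Ef+\int_{\min_Ef}^{\max_Ef}w\big(q(f>y)\big)\,dy.
\]
The identity distortion gives the expectation $q\cdot f$, and $w=0$ gives $\min_Ef$. The worst distorted value among the priors of likelihood $t$ is
\[
s_f(t,w)=\min\big\{R_w(f,p(\cdot|E)):p\in C,\ p(E)=t\big\},\qquad (t,w)\in[a,b]\times W.
\]

\begin{definition}
A rule is a \textbf{distorted likelihood mixture} if, for each $0<a\le b\le1$, there is a nonempty weak* compact convex set $M_{a,b}$ of finitely additive probabilities on $[a,b]\times W$ such that
\[
V_P(f)=\min_{\mu\in M_{a,b}}\int s_f\,d\mu
\]
for every problem $P$ with likelihood range $[a,b]$ and every act $f$.
\end{definition}

For example, let $M_{a,b}$ consist of all $\mu$ concentrated on the distortion $w(x)=(1-\epsilon)x$. This gives the $\epsilon$-contamination of the FB posteriors. At $\epsilon=1$ the DM forgets her priors and $C_E=\Delta(E)$.

The second representation has no distortions. A probability $\rho$ over the priors induces both an average prior and a distribution of the likelihood $p(E)$. Given a set $N$ of Borel probabilities on $[a,b]$, define the following subset of $C$:
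\[
C_N(E)=\Big\{\int p\,d\rho(p):\ \rho\in\Delta(C),\ \text{the distribution of $p(E)$ under $\rho$ belongs to }N\Big\}.
\]

\begin{definition}
A rule is a \textbf{likelihood mixture} if, for each $0<a\le b\le1$, there is a nonempty weakly closed convex set $N_{a,b}\subseteq\Delta([a,b])$ such that
\[
C_E=\{p(\cdot|E):p\in C_{N_{a,b}}(E)\}
\]
for every problem with likelihood range $[a,b]$.
\end{definition}

Table \ref{tab} lists the standard rules in this form. Likelihood-ratio updating constrains the mean of the distribution of likelihoods, while RML constrains its atom at the top.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Rule & Priors that are updated & $N_{a,b}$\\
\midrule
FB & $C$ & $\Delta([a,b])$\\
ML & $C^*(E)$ & $\{\delta_b\}$\\
Likelihood ratio & $\{p\in C:p(E)\ge\lambda b\}$ & $\{\nu:\int t\,d\nu\ge\lambda b\}$\\
RML & $\alpha C^*(E)+(1-\alpha)C$ & $\{\nu:\nu(\{b\})\ge\alpha\}$\\
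\bottomrule
\end{tabular}
\caption{Standard rules as likelihood mixtures}\label{tab}
\end{table}

\subsection{Classification}

\begin{theorem}\label{main}
An updating rule satisfies RI if and only if it is a distorted likelihood mixture.
\end{theorem}

\begin{proof}[Sketch of proof of Theorem \ref{main}]
The difficulty is that RI compares only two descriptions of one problem, whereas the representation ties together unrelated problems. Take acts $f$ and $g$ in two problems with the same likelihood range, and suppose that $s_f\ge s_g$.

\underline{Step 1.} By the minimax theorem, each prior of the first problem can be paired with a prior of the second that has the same likelihood, so that the conditional distribution of $f$ second-order dominates that of $g$.

\underline{Step 2.} Build one large problem containing a copy of the first problem and $n$ copies of the second. Keep only the states in which $f$ is at least the average of the copies of $g$, up to an error of order $1/n$. Step 1 ensures that every prior of the first problem survives this restriction. Every prior of each copy of the second survives as well, because a single copy barely affects the average.

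\underline{Step 3.} By RI, each act keeps its original conditional value in the large problem. Monotonicity and the preference for hedging then imply that $f$ is worth at least as much as $g$.

\underline{Step 4.} The same construction applies when $s_f$ dominates an average of several such functions. Hence the conditional value is a monotone concave functional of $s_f$, and duality yields $M_{a,b}$.
\end{proof}

Recall that $\nu'$ is a \emph{mean-preserving spread} of $\nu$ if $\int h\,d\nu'\ge\int h\,d\nu$ for every continuous convex $h$ on $[a,b]$.

\begin{theorem}\label{bayes}
An updating rule satisfies RI and FC if and only if it is a likelihood mixture. The sets $N_{a,b}$ can be chosen to be closed under mean-preserving spreads, and they are then unique.
\end{theorem}

Conversely, any family of such sets defines a rule, so the theorem gives a bijection. The only freedom left to the DM is her attitude towards the different values of the likelihood.

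\medskip
\noindent\textbf{Remark.} Suppose that a rule is defined on arbitrary measurable spaces and satisfies RI. It evaluates a simple act $f$ as it would on the finite partition generated by $f$ and $E$. The formulas for conditional values therefore apply to simple acts on infinite state spaces too.

\subsection{Preference Foundation}

An analyst may observe only one ex-ante preference and one conditional preference. The next axiom is stated for these data. Since $U$ and $V$ are certainty equivalents, the averages in it can be implemented by lotteries.

\medskip
\noindent\textbf{Axiom DC-A} (\textbf{D}ynamic \textbf{C}onsistency given \textbf{A}ll consequences).

Let $f,g_1,\dots,g_m$ be acts and let $\lambda_1,\dots,\lambda_m$ be nonnegative weights summing to one. If
\[
U\Big(f_E\big(\textstyle\sum_j\lambda_jy_j\big)\Big)\ge\sum_j\lambda_jU\big((g_j)_Ey_j\big)\quad\text{for all }y_1,\dots,y_m\in\R,
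\]
then $V(f)\ge\sum_j\lambda_jV(g_j)$.

\medskip
For $m=1$, DC-A says that a ranking which holds ex ante whatever constant is paid off $E$ continues to hold after $E$.

\begin{theorem}\label{single}
Fix a problem $(\Omega,C,E)$ and a nonempty closed convex set $C_E\subseteq\Delta(E)$, with maxmin functionals $U$ and $V$. Then DC-A holds if and only if some likelihood mixture assigns $C_E$ to this problem.
\end{theorem}

\subsection{Relative Maximum Likelihood Updating}

Suppose that an unobserved coin selects one of two ambiguous environments, with sets of priors $C$ and $C'$. The resulting set of priors is $\lambda C+(1-\lambda)C'$. If an act would have the same conditional value in either environment, it is natural to give it that value without seeing the coin.

\medskip
\noindent\textbf{Axiom MC} (\textbf{M}ixture \textbf{C}onsistency).

If $f$ has conditional value $x$ in both $(\Omega,C,E)$ and $(\Omega,C',E)$, then it has conditional value $x$ in $(\Omega,\lambda C+(1-\lambda)C',E)$ for every $\lambda\in[0,1]$.

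\begin{theorem}\label{rml}
An updating rule satisfies RI, FC and MC if and only if there are constants $\alpha,\beta\ge0$ with $\alpha+\beta\le1$ such that, in every problem, it applies Bayes' rule to
\[
\alpha C^*(E)+\beta C_*(E)+(1-\alpha-\beta)C.
\]
Such a rule always keeps the ML posteriors if and only if $\beta=0$, that is, if and only if it is RML.
\end{theorem}

The axioms deliver both the linear form of RML and a parameter that is the same for all events and all sets of priors.

\section{Updating Ambiguous Signals}\label{signals}

The classification limits what any rule can infer from an observation.

\begin{corollary}\label{keep}
Suppose that RI holds. If $q=p(\cdot|E)=p'(\cdot|E)$ for some $p\in C_*(E)$ and $p'\in C^*(E)$, then $q\in C_E$. In particular, if all priors agree on the probability of $E$, then $C_E$ contains every FB posterior. In that case FC implies that $C_E$ equals the set of FB posteriors.
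\end{corollary}

\begin{proof}
Mixtures of $p$ and $p'$ attain every likelihood in $[a,b]$ and have posterior $q$. Hence $s_f\le q\cdot f$ everywhere, and Theorem \ref{main} gives $V_P(f)\le q\cdot f$ for all $f$. By separation, $q\in C_E$. The last claim follows from Theorem \ref{bayes}.
\end{proof}

When both $C$ and $C_E$ are singletons, this recovers van Fraassen's theorem. It also has the following consequence.

\begin{example}\label{dil}
Two states $\theta_1,\theta_2$ are equally likely. A binary signal matches the state with an unknown probability in $[\epsilon,1-\epsilon]$, where $0\le\epsilon<1/2$. The DM evaluates a bet that pays one in $\theta_1$ and zero in $\theta_2$.
\end{example}

The bet is worth $1/2$ ex ante. Every prior gives each signal probability $1/2$. By Corollary \ref{keep}, under \emph{every} representation independent rule the bet is worth at most $\epsilon$ after either signal.

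This phenomenon is known as dilation (Seidenfeld and Wasserman, 1993). Gul and Pesendorfer (2021) construct a rule for totally monotone capacities under which not all news can be bad news. The example shows that no rule defined on all sets of priors has this property and satisfies RI. Shishkin and Ortoleva (2023) find that ambiguity averse subjects do not lower their valuations in an experiment of this kind. If their priors are as in the example, no representation independent rule explains the finding.

The corollary also has a positive use. In the uniform-likelihood persuasion scheme of Cheng (2022), every message has an unambiguous probability. The receiver's posteriors are therefore the same under all rules that satisfy RI and FC.

When likelihoods differ, priors can be discarded, but at a price. Say that a rule \emph{incurs a sure loss} if, for some set of priors and some partition into events that all priors deem possible, there is an act with negative expectation under every prior and positive conditional value on every cell. Call a rule \emph{scale free} if replacing $C$ by $\kappa C+(1-\kappa)\delta_\omega$, with $\omega\notin E$ and $\kappa\in(0,1]$, leaves $C_E$ unchanged. All rules in Table \ref{tab} are scale free.

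\begin{proposition}\label{loss}
A scale free rule satisfying RI avoids sure loss if and only if it always keeps all FB posteriors. In particular, FB is the only scale free likelihood mixture that avoids sure loss.
\end{proposition}

\section{Beyond Maxmin Preferences}\label{beyond}

An \emph{index} on $\Omega$ is a lower semicontinuous quasiconvex function $G:\R\times\Delta(\Omega)\to(-\infty,\infty]$ that is nondecreasing in its first argument and satisfies $\min_pG(x,p)=x$. It defines the ex-ante utility
\[
U(f)=\min_{p\in\Delta(\Omega)}G(p\cdot f,p).
\]
This is the \emph{uncertainty averse} representation of Cerreia-Vioglio et al.\ (2011), with continuity of $U$ relaxed to lower semicontinuity. The index is \emph{variational} if $G(x,p)=x+c(p)$ with $c$ convex (Maccheroni et al., 2006). It is \emph{MEU} if, in addition, $c$ takes only the values $0$ and $\infty$.

The same three names apply to functionals. Let $B(S)$ be the bounded real functions on a set $S$, with the supremum norm. A functional $\Phi:B(S)\to\R$ is
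\begin{itemize}
\item \emph{uncertainty averse} if it is monotone, quasiconcave and lower semicontinuous, and $\Phi(x)=x$ for constants $x$;
\item \emph{variational} if it is also concave and $\Phi(h+x)=\Phi(h)+x$;
\item \emph{MEU} if it is variational and positively homogeneous.
\end{itemize}

Fix one of the three classes as the \emph{ex-ante class} and one, not necessarily the same, as the \emph{conditional class}. For $z=(x,v)\in\R^2$, write $C^z=\{p:G(x,p)\le v\}$, and call $p$ a prior if it belongs to some $C^z$. A problem is now a triple $(\Omega,G,E)$, where $G$ is in the ex-ante class and $E\subsetneq\Omega$ has positive probability under some prior. A rule assigns to each problem a functional $V_P$ on $\R^E$ in the conditional class.

The marginal of an index is $(\pi G)(x,p)=\min\{G(x,p'):\pi p'=p\}$. It represents the ex-ante preference over acts of the form $f\circ\pi$, and its level sets are $\pi C^z$. With this notion of coarsening, RI and FC read as before.

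The role of the interval $[a,b]$ is played by the \emph{type} of the problem,
\[
K=\{(z,t):t=p(E)\text{ for some }p\in C^z\}.
\]
The type records only the marginal of $G$ on $\{E,E^c\}$, which describes how the DM bets on whether $E$ will occur. Let $S_K=\{(z,t,w):(z,t)\in K,\ t>0,\ w\in W\}$. Define two functions on $S_K$ by
\begin{align*}
s_f(z,t,w)&=\min\{R_w(f,p(\cdot|E)):p\in C^z,\ p(E)=t\},\\
m_f(z,t,w)&=\min\{p(\cdot|E)\cdot f:p\in C^z,\ p(E)=t\}.
\end{align*}
The second does not depend on $w$.

\begin{theorem}\label{general}
\begin{enumerate}
\item[(i)] A rule satisfies RI if and only if, for each type $K$, there is a functional $\Phi_K$ on $B(S_K)$ in the conditional class such that $V_P(f)=\Phi_K(s_f)$ for all problems $P$ of type $K$ and all $f$.
\item[(ii)] A rule satisfies RI and FC if and only if the same holds with $V_P(f)=\Phi_K(m_f)$.
\end{enumerate}
Both statements hold separately for the problems of each type.
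\end{theorem}

\section{Related Literature}\label{lit}
\subsection{Updating Sets of Priors}

Pires (2002), Gilboa and Schmeidler (1993), Cheng (2022) and Kovach (2024) characterize particular rules through restricted forms of dynamic consistency. DC-A follows their method of varying the consequence paid off the event. It is closest to Cheng's axiom DC-CS, which uses two such consequences.

RI is postulate P2 of Grove and Halpern (1998), and their P1 is part of my definition of a rule. They allow arbitrary sets, including empty updates, and obtain FB by adding five more postulates. I restrict attention to nonempty closed convex sets and add none.

Gajdos et al.\ (2008) use linearity in mixtures of sets to obtain a contraction towards the Steiner point in a static model. MC is in the same spirit. Walley (1991) derives FB from coherence, a stronger requirement than avoiding sure loss. Gong and Meng (2021) study dilation and sure loss under three specific rules.

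\subsection{Law Invariant Risk Measures}

For a single prior, Theorem \ref{main} is essentially the representation of law invariant coherent risk measures due to Kusuoka (2001). The idea of obtaining stochastic dominance by averaging equally distributed copies comes from that literature; see F\"ollmer and Schied (2016, Chapter 4).

For several priors, Wang and Ziegel (2021) obtain a representation by mixtures of expected shortfalls when the priors form a fixed, finite, mutually singular and atomless family. They also show that prior-by-prior stochastic dominance need not be respected for a general fixed family. Fadina, Liu and Wang (2024) let the family vary, and derive a worst-case representation from axioms that include monotonicity in the family. Here monotonicity is derived, for arbitrary closed convex sets and in the presence of an ambiguous likelihood.

The sets $C_{\{\nu\}}(E)$ are Minkowski integrals of slices. For uniform $\nu$ and a polytope $C$, this is the fiber polytope of Billera and Sturmfels (1992).

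\section{Concluding Remarks}\label{end}

If updating does not depend on the description of the states, a modeler has two choices to make: how to weigh different likelihoods, and how much pessimism to add to the Bayesian posteriors. The standard rules add no pessimism and differ only in the first choice.

The classification concerns rules that are defined on state spaces of every finite size, that use only the ex-ante preference and the event, and that produce uncertainty averse preferences. It does not cover rules that also use the menu of acts (Hanany and Klibanoff, 2007) or a separate confidence ranking (Hill, 2022). Example \ref{dil} shows that a model without dilation must give up RI or one of these features.

\appendix
\section{Proofs of Results}\label{proofs}

I first prove Theorem \ref{general}, and then deduce the results for maxmin preferences. Four standard facts are used.

\begin{enumerate}
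\item[(F1)] The Choquet integral with respect to a supermodular capacity is an MEU functional (Schmeidler, 1986).
\item[(F2)] Let $X$ be a nonempty compact convex subset of a Euclidean space and let $Y$ be convex. If $F:X\times Y\to\R$ is continuous and convex in $x$ and affine in $y$, then $\min_x\sup_yF=\sup_y\min_xF$ (Fan, 1953).
\item[(F3)] Let $A$ and $B$ be finitely valued real random variables with quantile functions $Q_A$ and $Q_B$. If $\int_0^rQ_A\ge\int_0^rQ_B$ for all $r\in(0,1]$, then they have a coupling with $\mathbb E[B|A]\le A$ (Strassen, 1965; F\"ollmer and Schied, 2016, Chapter 2).
\item[(F4)] A functional on $B(S)$ is MEU if and only if it is the minimum of the integrals over a nonempty weak* compact convex set of finitely additive probabilities (Gilboa and Schmeidler, 1989).
\end{enumerate}

\subsection{Distortions}

Put $D(w)=1-2w(1/2)\ge0$.

\begin{lemma}\label{basic}
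\begin{enumerate}
\item[(i)] $R_w(f,q)$ is an MEU functional of $f$, affine in $w$, and continuous and convex in $q$.
\item[(ii)] $0\le q\cdot f-R_w(f,q)\le(\max f-\min f)D(w)$.
\item[(iii)] For $r\in(0,1]$ and $w(x)=(x-1+r)^+/r$, one has $R_w(f,q)=\frac1r\int_0^rQ$, where $Q$ is the quantile function of $f$ under $q$.
\item[(iv)] At each point of $S_K$, both $s_f$ and $m_f$ are MEU functionals of $f$. Coarsening preserves $K$, $s_f$ and $m_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) $R_w(\cdot,q)$ is the Choquet integral for the capacity $A\mapsto w(q(A))+(1-w(1))\mathbf 1_{\{A=E\}}$. Both summands are supermodular, so (F1) applies. The other claims follow from the definition.

(ii) The function $x-w(x)$ is nonnegative and concave. Its values at $x$ and $1-x$ therefore sum to at most $D(w)$, so $0\le x-w(x)\le D(w)$. Now integrate.

(iii) The set $\{u\in(0,r):Q(u)>y\}$ has length $(q(f>y)-1+r)^+$. Integrate over $y\ge\min f$.

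(iv) A pointwise minimum of MEU functionals is MEU. A coarsening maps each slice $\{p\in C'^z:p(E')=t\}$ onto the corresponding slice of $C^z$. It also maps $E'$ onto $E$, so $R_w(f\circ\pi,q)=R_w(f,\pi q)$.
\end{proof}

\subsection{Comparing Different Problems}

\begin{lemma}\label{compare}
Suppose that RI holds. Let $P_0,\dots,P_m$ be problems of the same type $K$, and let $f_j$ be an act in $P_j$, with function $s_j=s_{f_j}$. Suppose that
\begin{equation}\label{dom}
s_0\ge\sum_{j=1}^m\lambda_js_j\quad\text{on }S_K,
\end{equation}
where the weights $\lambda_j$ are nonnegative and sum to one. Then $V_{P_0}(f_0)\ge\min_{j\ge1}V_{P_j}(f_j)$. If the conditional class is variational or MEU, then $V_{P_0}(f_0)\ge\sum_j\lambda_jV_{P_j}(f_j)$.
\end{lemma}

\begin{proof}
By RI and Lemma \ref{basic}(iv), we may merge the states outside each event, so that $\Omega_j=E_j\cup\{*\}$. Let $\mathcal Y=E_1\times\dots\times E_m$. Define $g(y)=\sum_j\lambda_jf_j(y_j)$ on $\mathcal Y$, and put $L=\max g-\min g$. Fix an integer $n\ge1$.

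\medskip
\underline{Step 1.} A common state space.

For $k=1,2$, let
\[
T_k=\Big\{(\omega,y^1,\dots,y^n)\in E_0\times\mathcal Y^n:\ \frac1n\sum_{i=1}^ng(y^i)\le f_0(\omega)+\frac{kL}n\Big\}.
\]
Then $T_1\subseteq T_2$. Moreover, changing a single $y^i$ in a point of $T_1$ gives a point of $T_2$.

Set $\hat E=T_2$ and $\hat\Omega=T_2\cup\{*\}$. Let $\pi_0:\hat\Omega\to\Omega_0$ read the coordinate $\omega$, and let $\pi_{ij}:\hat\Omega\to\Omega_j$ read the coordinate $y^i_j$. All these maps send $*$ to $*$.

They are onto. Indeed, \eqref{dom} at $w=0$ gives $\min f_0\ge\min g$. So if $\underline y$ minimizes $g$, then $(\omega,\underline y,\dots,\underline y)\in T_1$ for every $\omega\in E_0$. Changing one coordinate of such a point produces any desired value of $\pi_{ij}$ in $E_j$.

Define
\[
\hat G(x,d)=\max\Big\{G_0(x,\pi_0d),\ \max_{i,j}G_j(x,\pi_{ij}d)\Big\},\qquad d\in\Delta(\hat\Omega).
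\]
Its level sets are
\[
\hat C^z=\{d:\pi_0d\in C_0^z\text{ and }\pi_{ij}d\in C_j^z\text{ for all }i,j\}.
\]
Steps 2 and 3 show that, for every $z$,
\begin{equation}\label{onto}
\pi_0\hat C^z=C_0^z\quad\text{and}\quad\pi_{ij}\hat C^z=C_j^z.
\end{equation}
The inclusions from left to right hold by definition, so it remains to lift each prior. A prior of likelihood zero is $\delta_*$. If it belongs to one of the sets $C_0^z,\dots,C_m^z$, then it belongs to all of them, because the types agree. It is then lifted by $\delta_*$.

\medskip
\underline{Step 2.} Every $p\in C_0^z$ with $t=p(E_0)>0$ has a lift in $\hat C^z$ supported on $T_1\cup\{*\}$.

Put $q=p(\cdot|E_0)$. For $j\ge1$, the set
\[
X_j=\{p'(\cdot|E_j):p'\in C_j^z,\ p'(E_j)=t\}
\]
is compact and convex. It is nonempty because the types agree. On $(X_1\times\dots\times X_m)\times W$, consider
\[
F(q_1,\dots,q_m;w)=\sum_j\lambda_jR_w(f_j,q_j)-R_w(f_0,q).
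\]
For each $w$, its minimum over $(q_j)$ is $\sum_j\lambda_js_j(z,t,w)-R_w(f_0,q)$, which is at most zero by \eqref{dom}. By (F2) and Lemma \ref{basic}(i), a single tuple $(q_1,\dots,q_m)$ satisfies $F\le0$ for all $w$.

Construct a random element $Y$ of $\mathcal Y$ with $Y_j\sim q_j$, by ordering each $E_j$ according to $f_j$ and driving all coordinates by one uniform variable. The variables $f_j(Y_j)$ are comonotone. So the quantile function of $g(Y)$ is the $\lambda$-weighted average of their quantile functions.

Let $Z\sim q$. By Lemma \ref{basic}(iii), the inequalities $F\le0$ give the hypothesis of (F3) for $A=f_0(Z)$ and $B=g(Y)$. Take the coupling from (F3). Then draw $Z$ given $A$ and $Y$ given $B$, conditionally independently. This produces a joint distribution with
\[
\mathbb E[g(Y)\,|\,Z]\le f_0(Z).
\]

For each $\omega$ with $q(\omega)>0$, choose a step function $y_\omega:[0,1)\to\mathcal Y$ that has the conditional distribution of $Y$ given $Z=\omega$ and makes $g\circ y_\omega$ nondecreasing. Let $\xi$ be uniform on $[0,1)$ and independent of $Z$, and put
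\[
Y^i=y_Z\big((\xi+i/n)\bmod1\big),\qquad i=1,\dots,n.
\]
Each $Y^i$ has the distribution of $Y$. Exactly one of the $n$ arguments falls in each interval $[k/n,(k+1)/n)$. The value of $g\circ y_Z$ at that argument exceeds its mean on the interval by at most its oscillation there. By monotonicity, these oscillations sum to at most $L$. Therefore
\[
\frac1n\sum_ig(Y^i)\le\mathbb E[g(Y)\,|\,Z]+\frac Ln\le f_0(Z)+\frac Ln.
\]
So the distribution $\sigma$ of $(Z,Y^1,\dots,Y^n)$ is supported on $T_1$. The measure $d=t\sigma+(1-t)\delta_*$ satisfies $\pi_0d=p$ and $\pi_{ij}d=tq_j+(1-t)\delta_*\in C_j^z$.

\medskip
\underline{Step 3.} Every $p'\in C_j^z$ with $t=p'(E_j)>0$ has a lift in $\hat C^z$ under each $\pi_{ij}$.

Since the types agree, some $p\in C_0^z$ has $p(E_0)=t$. Apply Step 2 to $p$. Then replace the single coordinate $Y^i_j$ by an independent draw from $p'(\cdot|E_j)$. The resulting distribution $\sigma'$ is supported on $T_2$, and the marginals of all other coordinates are unchanged. Hence $t\sigma'+(1-t)\delta_*$ belongs to $\hat C^z$ and has image $p'$ under $\pi_{ij}$. This proves \eqref{onto}.

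\medskip
\underline{Step 4.} Applying RI.

The function $\hat G$ is lower semicontinuous, quasiconvex and nondecreasing in $x$. By \eqref{onto}, its marginals are $G_0$ and the $G_j$. In particular $\min_d\hat G(x,d)=x$, so $\hat G$ is an index. It is variational, or MEU, whenever all the $G_j$ are. Thus $\hat P=(\hat\Omega,\hat G,\hat E)$ is a problem of type $K$, and each of the maps $\pi_0,\pi_{ij}$ is a coarsening.

By the definition of $T_2$,
\[
f_0\circ\pi_0\ \ge\ \sum_{i,j}\frac{\lambda_j}n\,(f_j-2L/n)\circ\pi_{ij}\qquad\text{on }\hat E.
\]
RI, together with monotonicity and quasiconcavity of $V_{\hat P}$, gives
\[
V_{P_0}(f_0)=V_{\hat P}(f_0\circ\pi_0)\ge\min_{j\ge1}V_{P_j}(f_j-2L/n).
\]
If $V_{\hat P}$ is concave, the minimum can be replaced by the $\lambda$-weighted average. Let $n\to\infty$ and use the lower semicontinuity of each $V_{P_j}$.
\end{proof}

\subsection{Proofs of Theorems \ref{general} and \ref{main}}

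\begin{lemma}\label{extend}
Consider a nonempty family of pairs $(V,\tau)$. In each pair, $V$ is a functional in the conditional class on some $\R^E$, and $\tau:\R^E\to B(S)$ satisfies $\tau(kf+x)=k\tau(f)+x$ for $k\ge0$ and $x\in\R$. The nonempty set $S$ is common to all pairs.

For finitely many members $(V_j,\tau_j)$, acts $f_j$ and convex weights $\lambda_j$, put
\[
A=\begin{cases}\min_jV_j(f_j)&\text{in the uncertainty averse case,}\\ \sum_j\lambda_jV_j(f_j)&\text{in the other two cases.}\end{cases}
\]
Suppose that $\tau(f)\ge\sum_j\lambda_j\tau_j(f_j)$ always implies $V(f)\ge A$. Then there is a functional $\Phi$ on $B(S)$ in the conditional class such that $V=\Phi\circ\tau$ for every pair in the family.
\end{lemma}

\begin{proof}
Let $\Phi(h)$ be the supremum of $A$ over all finite collections such that $\sum_j\lambda_j\tau_j(f_j)+\eta\le h$ for some $\eta>0$.

Constant acts satisfy $\tau(x)=x$ and $V(x)=x$. Using them as a collection gives $\Phi(h)\ge\inf h$. Using them as the act $f$ in the hypothesis gives $\Phi(h)\le\sup h$. So $\Phi$ is finite and equals the identity on constants. It is clearly monotone.

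Each set $\{\Phi>v\}$ is open because of the slack $\eta$. It is convex because two collections can be mixed. Hence $\Phi$ is lower semicontinuous and quasiconcave. In the variational and MEU cases, mixing collections gives concavity, and adding a constant to every $f_j$ gives $\Phi(h+x)=\Phi(h)+x$. In the MEU case, scaling every $f_j$ gives positive homogeneity.

Finally, the hypothesis gives $\Phi(\tau(f))\le V(f)$. The single act $f-\eta$ gives $\Phi(\tau(f))\ge V(f-\eta)$. Let $\eta\downarrow0$ and use the lower semicontinuity of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
\textbf{Necessity.} By Lemma \ref{basic}(iv), the map $f\mapsto s_f$ is monotone, concave and positively homogeneous, and it commutes with adding constants. It is therefore also $1$-Lipschitz. So $f\mapsto\Phi_K(s_f)$ belongs to the class of $\Phi_K$. RI holds because coarsening preserves $K$ and $s_f$. The same applies to $m_f$. In the problems covered by FC, $m_f$ is the constant $\frac12f(H)+\frac12f(T)$, so the representation in (ii) implies FC.

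\medskip
\textbf{Sufficiency.} Fix a type $K$. By Lemma \ref{compare}, the pairs $(V_P,f\mapsto s_f)$ with $P$ of type $K$ satisfy the hypothesis of Lemma \ref{extend}. This proves (i).

For (ii), take the marginal index on $\{E,E^c\}$ that defines $K$. Split $E$ into two states $H$ and $T$. Keep the value of the index when $p(H)=p(T)$, and set it to $\infty$ otherwise. This gives a problem of type $K$ in the ex-ante class, and FC applies to it. For $k\ge0$, the act $f=(x+k,x-k)$ has $s_f=x-kD$, where $D$ is viewed as a function on $S_K$. Hence
\[
\Phi_K(x-kD)=x\qquad\text{for all }x\in\R,\ k\ge0.
\]

Now take any $h\in B(S_K)$ and put $x=\Phi_K(h)$. For $\eta\in(0,1)$,
\[
h-kD=(1-\eta)\,\frac{h-\eta x}{1-\eta}+\eta\Big(x-\frac k\eta D\Big).
\]
Quasiconcavity gives $\Phi_K(h-kD)\ge\min\{\Phi_K((h-\eta x)/(1-\eta)),\,x\}$. Letting $\eta\downarrow0$ and using lower semicontinuity yields $\Phi_K(h-kD)\ge\Phi_K(h)$.

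By Lemma \ref{basic}(ii), $m_f-kD\le s_f\le m_f$ for $k=\max f-\min f$. Monotonicity now gives $\Phi_K(s_f)=\Phi_K(m_f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let both classes be MEU. Then $C^{(x,v)}$ equals $C$ if $x\le v$ and is empty otherwise. So types correspond to intervals $[a,b]$, and $s_f$ does not depend on $z$. Apply Theorem \ref{general}(i) to the types with $a>0$. Restrict $\Phi_K$ to the functions of $(t,w)$ and use (F4) to obtain $M_{a,b}$. Conversely, a distorted likelihood mixture has the form in Theorem \ref{general}(i), with $\Phi_K$ reading only the values at $z=(0,0)$.
\end{proof}

\subsection{Proof of Theorem \ref{bayes}}

From now on all preferences are MEU. Define the \emph{profile} of an act by
\[
h_f(t)=\min\Big\{\sum_{\omega\in E}f(\omega)p(\omega):p\in C,\ p(E)=t\Big\}=t\,m_f(t),\qquad t\in[a,b].
\]
It is convex, and it is lower semicontinuous by compactness. A finite convex function on a compact interval is also upper semicontinuous, so $h_f$ is continuous. Note that $h_{f-x}(t)=h_f(t)-xt$.

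Every continuous convex $h$ on $[a,b]$ is a profile. To see this, choose $L>0$ with $La\ge\max|h|$. Take $\Omega=\{1,2,*\}$, $E=\{1,2\}$, $f=(L,-L)$ and
\begin{equation}\label{realize}
C=\{p:\ a\le p(E)\le b,\ \ L(p_1-p_2)\ge h(p(E))\}.
\end{equation}
This set is closed and convex, and $h_f=h$.

\medskip
\underline{Step 1.} A likelihood mixture with $N=N_{a,b}$ has conditional value
\begin{equation}\label{ratio}
V_P(f)=\min_{\nu\in N}\frac{\int h_f\,d\nu}{\int t\,d\nu}.
\end{equation}

The set $C_N(E)$ is a continuous affine image of a compact convex set of measures $\rho$. So it is compact and convex, and so is its set of posteriors. If $\rho$ has likelihood distribution $\nu$, then its average $\bar p$ satisfies
\[
\bar p(E)=\int t\,d\nu,\qquad \sum_{\omega\in E}f(\omega)\bar p(\omega)\ge\int h_f\,d\nu.
\]
Equality holds when $\rho$ is supported on the priors that attain the minimum in the definition of $h_f$. These priors form a compact set, which $p\mapsto p(E)$ maps onto $[a,b]$. Every $\nu$ is therefore the image of a measure on this set. This proves \eqref{ratio}.

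\medskip
\underline{Step 2.} Equivalence with the axioms.

Coarsening preserves $h_f$, so \eqref{ratio} implies RI. FC holds because only elements of $C$ are conditioned.

Conversely, assume RI and FC. Theorem \ref{general}(ii) gives an MEU functional $\Psi$ on $B([a,b])$ with $V_P(f)=\Psi(m_f)$. By (F4) and the Riesz representation theorem, the restriction of $\Psi$ to continuous functions is the minimum over a nonempty compact convex set $M$ of Borel probabilities. For $\mu\in M$, define
\[
\nu(dt)=\frac{t^{-1}\mu(dt)}{\int t^{-1}d\mu}.
\]
This map is continuous and sends segments onto segments. Its image $N$ is thus compact and convex. Since $\int m_f\,d\mu=\int h_f\,d\nu/\int t\,d\nu$, formula \eqref{ratio} holds. A closed convex set of posteriors is determined by its maxmin functional, so the rule is the likelihood mixture given by $N$.

\medskip
\underline{Step 3.} Uniqueness.

Let $\mathcal H$ be the set of continuous convex $h$ with $\int h\,d\nu\ge0$ for all $\nu\in N$. By \eqref{ratio}, $V_P(f)\ge x$ if and only if $h_{f-x}\in\mathcal H$. Together with \eqref{realize}, this shows that $\mathcal H$ and the rule on problems with range $[a,b]$ determine each other. The set
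\[
\bar N=\Big\{\nu\in\Delta([a,b]):\int h\,d\nu\ge0\text{ for all }h\in\mathcal H\Big\}
\]
contains $N$, is closed and convex, and is closed under mean-preserving spreads. It generates the same $\mathcal H$, and hence the same rule.

It remains to show that $N=\bar N$ whenever $N$ is closed under mean-preserving spreads. Let $\nu_0\notin N$. By separation, there is a continuous $k$ with $\int k\,d\nu_0<0\le\int k\,d\nu$ for all $\nu\in N$. Let $h$ be the convex envelope of $k$. It is continuous, equals $k$ at $a$ and $b$, and is affine on each component of the open set $\{h<k\}$.

Given $\nu\in N$, split every point of each component between its two endpoints, preserving the mean. This gives a mean-preserving spread $\nu'\in N$ with $\int h\,d\nu=\int k\,d\nu'\ge0$. Thus $h\in\mathcal H$. But $\int h\,d\nu_0\le\int k\,d\nu_0<0$, so $\nu_0\notin\bar N$. \qed

\subsection{Proof of Theorem \ref{single}}

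One has $U(f_Ey)=\min_t\{h_f(t)+(1-t)y\}$. By convex duality,
\begin{equation}\label{dual}
h_f(t)=\sup_{y\in\R}\{U(f_Ey)-(1-t)y\}.
\end{equation}

The premise of DC-A is equivalent to $h_f\ge\sum_j\lambda_jh_{g_j}$. Indeed, given this inequality, add $(1-t)\sum_j\lambda_jy_j$ to both sides and minimize over $t$ to obtain the premise. Conversely, the premise and \eqref{dual} give
\[
h_f(t)\ge\sum_j\lambda_j\big[U((g_j)_Ey_j)-(1-t)y_j\big]
\]
for all $y_1,\dots,y_m$. Taking the supremum over each $y_j$ gives the inequality.

Thus DC-A says that $m_f\ge\sum_j\lambda_jm_{g_j}$ implies $V(f)\ge\sum_j\lambda_jV(g_j)$. Every likelihood mixture has this property, because \eqref{ratio} is a minimum of averages of $m_f$.

Conversely, under DC-A, Lemma \ref{extend} applies to the single pair $(V,f\mapsto m_f)$. It gives an MEU functional $\Psi$ on $B([a,b])$ with $V(f)=\Psi(m_f)$. Step 2 of the preceding proof turns $\Psi$ into the required set $N_{a,b}$. The sets for other intervals can be chosen arbitrarily. \qed

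\subsection{Proof of Theorem \ref{rml}}

Suppose that $f$ has profiles $h$ and $h'$ under $C$ and $C'$. Its profile under $\lambda C+(1-\lambda)C'$ is the \emph{mixture}
\[
t''\mapsto\min\{\lambda h(t)+(1-\lambda)h'(t'):\lambda t+(1-\lambda)t'=t''\}.
\]
Its epigraph is the corresponding convex combination of the two epigraphs. For a profile $h$ on $[a,b]$, put
\[
\Lambda_{\alpha,\beta}(h)=\alpha h(b)+\beta h(a)+(1-\alpha-\beta)\min h.
\]
Each of the three terms is affine under mixtures. Moreover, $\Lambda_{\alpha,\beta}(h_f)$ is the minimum of $\sum_{\omega\in E}f(\omega)p(\omega)$ over the set displayed in the theorem. So the rule in the theorem gives $f$ the value $x$ exactly when $\Lambda_{\alpha,\beta}(h_{f-x})=0$.

\medskip
\textbf{Necessity.} The last observation implies RI and MC. FC holds because only elements of $C$ are conditioned.

\medskip
\textbf{Sufficiency.} By Theorem \ref{bayes}, the rule is a likelihood mixture. For a profile $h$ on $[a,b]$, define
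\[
\Lambda(h)=\min_{\nu\in N_{a,b}}\int h\,d\nu.
\]
By \eqref{ratio}, $V_P(f)=x$ exactly when $\Lambda(h_{f-x})=0$. It suffices to show that $\Lambda=\Lambda_{\alpha,\beta}$ for suitable $\alpha$ and $\beta$.

\medskip
\underline{Step 1.} $\Lambda$ is affine under mixtures.

Given profiles $h$ and $h'$, realize $h-\Lambda(h)$ and $h'-\Lambda(h')$ by \eqref{realize}, with the same large $L$. The act $(L,-L)$ has conditional value zero in both problems. By MC it has value zero in their mixture. Hence the value of $\Lambda$ at the mixture of $h$ and $h'$ is $\lambda\Lambda(h)+(1-\lambda)\Lambda(h')$. By induction the same holds for all finite mixtures.

\medskip
\underline{Step 2.} Affine profiles.

Let $t^-(a,b)\le t^+(a,b)$ be the smallest and largest means of the distributions in $N_{a,b}$. Apply Step 1 to the profiles $h(t)=t$ on different intervals, and then to the profiles $h(t)=-t$. This shows that $t^-$ and $t^+$ are affine functions on $\{(a,b):0<a\le b\le1\}$. Both equal $a$ when $a=b$. Therefore
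\[
t^-=a+\alpha(b-a),\qquad t^+=b-\beta(b-a)
\]
for constants $\alpha$ and $\beta$. The inequalities $a\le t^-\le t^+\le b$ give $\alpha,\beta\ge0$ and $\alpha+\beta\le1$.

If $h$ is affine and nondecreasing, then $\Lambda(h)=h(t^-)=\Lambda_{\alpha,\beta}(h)$. If it is affine and nonincreasing, then $\Lambda(h)=h(t^+)=\Lambda_{\alpha,\beta}(h)$.

\medskip
\underline{Step 3.} All profiles.

Step 2 covers the case $a=b$, so let $a<b$. Suppose that $h$ is convex and piecewise affine, with pieces of lengths $\ell_i$ and slopes $\sigma_i$. Mix the affine profiles $h(a)+\sigma_i(t-a)$ on $[a,b]$ with weights $\ell_i/(b-a)$. The value of this mixture at $t$ is
\[
h(a)+\min\Big\{\sum_i\sigma_ir_i:\ 0\le r_i\le\ell_i,\ \sum_ir_i=t-a\Big\}.
\]
The minimum is attained by using the smallest slopes first, so this value is $h(t)$. Steps 1 and 2 now give $\Lambda(h)=\Lambda_{\alpha,\beta}(h)$. Both functionals are continuous in the supremum norm, so they agree on all profiles.

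\medskip
Finally, if $\beta=0$, then the set in the theorem contains $C^*(E)$. If $\beta>0$, realize $h(t)=b-t$ on an interval with $a<b$. Since $\Lambda_{\alpha,\beta}(h)=\beta(b-a)>0$, the act has positive conditional value. Its ML value is $h(b)/b=0$, so some ML posterior is discarded. \qed

\subsection{Proof of Proposition \ref{loss}}

Suppose that the rule keeps all FB posteriors. An act with positive conditional value on every cell then has positive conditional expectation on every cell under every prior. Its expectation is positive, so there is no sure loss.

Conversely, suppose that $p(\cdot|E)\notin C_E$ for some problem $P$ and some $p\in C$. By RI we may take $\Omega=E\cup\{*\}$. By separation, there is an act $f$ with
\[
V_P(f)>0\quad\text{and}\quad\sum_{\omega\in E}f(\omega)p(\omega)=-\epsilon<0.
\]

Let $\Omega'=(E\times\{1,\dots,n\})\cup\{*\}$. Each tuple $(r_1,\dots,r_n)\in C^n$ defines a prior on $\Omega'$ that gives mass $r_i(\omega)/(2n)$ to $(\omega,i)$ and the remaining mass to $*$. Let $C'$ be the convex hull of the priors for which $r_i=p$ for all but at most one $i$. This set is compact. The events $E_i=E\times\{i\}$ and $\{*\}$ partition $\Omega'$, and each has positive probability under every prior in $C'$.

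Define $f'(\omega,i)=f(\omega)$ and $f'(*)=\epsilon/4$. Merging all states outside $E_i$ turns $C'$ into $\frac1{2n}C+(1-\frac1{2n})\delta_*$. Since the rule is scale free and satisfies RI, the conditional value of $f'$ on $E_i$ is $V_P(f)>0$. Its conditional value on $\{*\}$ is $\epsilon/4>0$. Yet its expectation under every prior in $C'$ is at most
\[
\frac{-(n-1)\epsilon+\max|f|}{2n}+\frac\epsilon4,
\]
which is negative for large $n$. So the rule incurs a sure loss.

The last claim of the proposition follows because a likelihood mixture produces only FB posteriors. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Billera, L. J. and B. Sturmfels (1992). Fiber polytopes. \emph{Annals of Mathematics} 135.
\item Cerreia-Vioglio, S., F. Maccheroni, M. Marinacci and L. Montrucchio (2011). Uncertainty averse preferences. \emph{Journal of Economic Theory} 146.
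\item Cheng, X. (2022). Relative maximum likelihood updating of ambiguous beliefs. \emph{Journal of Mathematical Economics} 99. arXiv:1911.02678.
\item Epstein, L. G. and M. Schneider (2007). Learning under ambiguity. \emph{Review of Economic Studies} 74.
\item Fadina, T., Y. Liu and R. Wang (2024). A framework for measures of risk under uncertainty. \emph{Finance and Stochastics} 28. arXiv:2110.10792.
\item Fan, K. (1953). Minimax theorems. \emph{Proceedings of the National Academy of Sciences} 39.
\item F\"ollmer, H. and A. Schied (2016). \emph{Stochastic Finance}, 4th edition. De Gruyter.
\item Gajdos, T., T. Hayashi, J.-M. Tallon and J.-C. Vergnaud (2008). Attitude toward imprecise information. \emph{Journal of Economic Theory} 140.
\item Gilboa, I. and D. Schmeidler (1989). Maxmin expected utility with non-unique prior. \emph{Journal of Mathematical Economics} 18.
\item Gilboa, I. and D. Schmeidler (1993). Updating ambiguous beliefs. \emph{Journal of Economic Theory} 59.
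\item Gong, R. and X.-L. Meng (2021). Judicious judgment meets unsettling updating: dilation, sure loss, and Simpson's paradox. \emph{Statistical Science} 36. arXiv:1712.08946.
\item Grove, A. J. and J. Y. Halpern (1998). Updating sets of probabilities. \emph{Proceedings of the Fourteenth Conference on Uncertainty in Artificial Intelligence}. arXiv:0906.4332.
\item Gul, F. and W. Pesendorfer (2021). Evaluating ambiguous random variables from Choquet to maxmin expected utility. \emph{Journal of Economic Theory} 192.
\item Hanany, E. and P. Klibanoff (2007). Updating preferences with multiple priors. \emph{Theoretical Economics} 2.
\item Hill, B. (2022). Updating confidence in beliefs. \emph{Journal of Economic Theory} 199.
\item Kovach, M. (2024). Ambiguity and partial Bayesian updating. \emph{Economic Theory} 78. arXiv:2102.11429.
\item Kusuoka, S. (2001). On law invariant coherent risk measures. \emph{Advances in Mathematical Economics} 3.
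\item Maccheroni, F., M. Marinacci and A. Rustichini (2006). Ambiguity aversion, robustness, and the variational representation of preferences. \emph{Econometrica} 74.
\item Pires, C. P. (2002). A rule for updating ambiguous beliefs. \emph{Theory and Decision} 53.
\item Schmeidler, D. (1986). Integral representation without additivity. \emph{Proceedings of the American Mathematical Society} 97.
\item Seidenfeld, T. and L. Wasserman (1993). Dilation for sets of probabilities. \emph{Annals of Statistics} 21.
\item Shishkin, D. and P. Ortoleva (2023). Ambiguous information and dilation: an experiment. \emph{Journal of Economic Theory} 208.
\item Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics} 36.
\item van Fraassen, B. C. (1987). Symmetries of personal probability kinematics. In N. Rescher (ed.), \emph{Scientific Inquiry in Philosophical Perspective}. University Press of America.
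\item Walley, P. (1991). \emph{Statistical Reasoning with Imprecise Probabilities}. Chapman and Hall.
\item Wang, R. and J. F. Ziegel (2021). Scenario-based risk evaluation. \emph{Finance and Stochastics} 25. arXiv:1808.07339.
\end{list}

\end{document}
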